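\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\VV}{\mathcal V}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\title{Extensions for supersingular representations of $\GL_2(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
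\noindent Let $p$ be any prime and $F\neq\Qp$ any finite extension of $\Qp$. We show that every admissible supersingular $\Fbar$-representation $\pi$ of $G:=\GL_2(F)$ satisfies $\Ext^1_G(\tau,\pi)\neq0$ for some irreducible admissible $\tau\not\cong\pi$. Thus the vanishing theorem of Pa\v sk\=unas holds for $\Qp$ and for no other $p$-adic field. We determine the blocks of $G$: there is exactly one for each central character. We also show that the dimension of $\Ext^1_G$ between irreducible admissible representations is unbounded, and that over a large coefficient field $\Ext^1_G(\pi,\pi)$ can be infinite dimensional.
\end{abstract}

\section{Introduction}

Let $F$ be a finite extension of $\Qp$. This paper is about extensions between irreducible admissible smooth $\Fbar$-representations of $G:=\GL_2(F)$. Such a representation is called supersingular if it does not occur in a principal series. In particular, for us ``supersingular'' includes ``irreducible and admissible''.

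Answering a question of Colmez, Pa\v sk\=unas \cite{ext} proved that if $F=\Qp$, $p>2$ and $\pi$ is supersingular, then $\pi$ is the only irreducible $\tau$ with $\Ext^1_G(\tau,\pi)\neq0$. He also proved that $\dim\Ext^1_G(\pi,\pi)=5$ if $p\ge5$. We settle Colmez's question for every $F$ and every $\pi$.

\begin{thm}\label{A}
Let $\pi$ be a supersingular representation of $G$. The following are equivalent:
\begin{itemize}
\item[(i)] $F=\Qp$;
\item[(ii)] every irreducible admissible $\tau$ with $\Ext^1_G(\tau,\pi)\ne0$ is isomorphic to $\pi$.
\end{itemize}
\end{thm}

That (i) implies (ii) is \cite[Thm.~1.1]{ext} for $p>2$ and \cite[Cor.~1.2]{blocks} for all $p$. Our contribution is the converse, and it comes with a more precise result. A \emph{block} is a class of irreducible admissible representations for the equivalence relation generated by non-vanishing of $\Ext^1_G$. For $F=\Qp$ the blocks are listed in \cite{blocks}, and each has at most four elements.

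\begin{thm}\label{B}
Assume that $F\ne\Qp$. Two irreducible admissible representations of $G$ lie in the same block if and only if they have the same central character.
\end{thm}

The dimension formula of \cite{ext} has no analogue either.

\begin{thm}\label{C}
Assume that $F\neq\Qp$.
\begin{itemize}
\item[(i)] For every principal series $\rho$ and every integer $m$ there are $2^{\aleph_0}$ pairwise non-isomorphic supersingular $\pi$ with $\dim\Ext^1_G(\rho,\pi)\ge m$.
\item[(ii)] Let $L$ be an algebraically closed field of infinite transcendence degree over $\mathbb F_p$. There is a supersingular $L$-representation $\pi$ such that $\Ext^1_G(\pi,\pi)$ is infinite dimensional over $L$.
\end{itemize}
\end{thm}

We make no assumption on $p$, on ramification, or on genericity. The closest earlier results known to us are those of Hu \cite{hu17} and Hu--Wang \cite{hw}. For $F\neq\Qp$ they found non-split extensions between principal series and particular supersingular representations in the cohomology of Shimura curves. Our arguments are local. Their main input is the theorem of Schraen \cite{schraen} and Wu \cite{wu} that a supersingular representation is not finitely presented if $F\ne\Qp$.

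Here is an outline. Pa\v sk\=unas \cite{coeff} and Breuil--Pa\v sk\=unas \cite{bp} construct admissible representations $\Omega$ by gluing injective representations of the stabilisers of a vertex and of an edge of the tree. Hu \cite{hu10} showed that the irreducible representations so obtained depend on the gluing. We alter the gluing infinitely many times. A supersingular subquotient of $\Omega$ has new relations arbitrarily far out in the tree. By injectivity, we may make such a relation take a prescribed non-zero value without disturbing a given finite set of identities (Proposition \ref{step}). In the limit we obtain an irreducible admissible representation which contains prescribed finite data (Theorem \ref{machine}).

We have no control over the weight in which a new relation appears. So we need to know that the compact induction of any weight has the compact inductions of all weights of dimension $>1$, with the same central character, as subquotients (Corollary \ref{connected}). We prove this using the cohomology of the upper unipotent subgroup, localised at a Hecke operator. This tool is due to Emerton \cite{em}, and is used in a similar way in \cite{schraen} and \cite{wu}. Related subquotients appear in \cite{hendel}, \cite{fllmr} and \cite{ls}. In \S\ref{mainsec} we choose finite data which force the extensions we want. In \S\ref{self} we let the relations take algebraically independent values, and differentiate.

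Two questions are left open. We do not know whether Theorem \ref{C}(ii) holds over $\Fbar$. And if $\Ext^1_G(\rho,\pi)\ne0$ for some irreducible non-supersingular $\rho$, we do not show that $\pi$ also has an extension by a \emph{supersingular} $\tau\not\cong\pi$. For all other supersingular $\pi$ we obtain uncountably many such $\tau$ (Theorem \ref{main}).

\section{Notation}

Let $\OO$ be the ring of integers of $F$ and $\Fq\subset\Fbar$ its residue field, with $q=p^f$. Let $e$ be the ramification index and $d:=ef$. Let $\varpi$ be a uniformiser, equal to $p$ if $e=1$. Teichm\"uller lifts are denoted by $[\lambda]$.

Let $Z$, $M$, $P$, $U$ be the subgroups of scalar, diagonal, upper triangular and upper unipotent matrices. Let $K:=\GL_2(\OO)$. Let $I$, $I_1$, $K_1$ be the subgroups of $K$ whose elements are upper triangular, upper unipotent and trivial modulo $\varpi$, respectively. Put $Z_1:=Z\cap I_1$ and $M_1:=M\cap I_1$. Then $M_0:=M\cap K=H\times M_1$, where $H$ consists of the matrices $h=\sm{[\lambda]}00{[\mu]}$. Set $\alpha(h):=\lambda\mu^{-1}$ and
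$$s:=\sm0110,\quad \Pi:=\sm01\varpi0,\quad t:=s\Pi=\sm\varpi001,\quad U_n:=\sm1{\varpi^n\OO}01,\quad U_n^-:=sU_ns.$$
Put $\Gamma:=IZ$, $\Gamma_0:=KZ$ and $\Gamma_1:=\langle\Gamma,\Pi\rangle$. The index of $\Gamma_n$ is read modulo $2$. The group $G$ is the amalgam of $\Gamma_0$ and $\Gamma_1$ along $\Gamma$, see \cite{trees}. So an action of $G$ is the same as a pair of actions of $\Gamma_0$ and $\Gamma_1$ which coincide on $\Gamma$.

The coefficient field is $k=\Fbar$ unless we say otherwise. We fix a smooth character $\zeta:Z\to\Fbar^\times$. After an unramified twist we may assume that $\zeta(\varpi)=1$. All representations are smooth, and $Z$ acts on them by $\zeta$. The group $\Ext^1_{G,\zeta}$ formed in this category is a subspace of the group $\Ext^1_G$ formed in the category of all smooth representations. The letter $\chi$ denotes a character of $H$ which agrees with $\zeta$ on $H\cap Z$. We also view it as a character of $M_0$ or $\Gamma$. Any two such characters differ by a power of $\alpha$.

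Since $k[[I_1]]$ is noetherian, subquotients of admissible representations are admissible (see \cite{vig}), and a non-zero admissible representation has an irreducible subrepresentation. We call a representation of $G$ \emph{locally injective} if it is admissible and its restrictions to $\Gamma_0$ and $\Gamma_1$ are injective.

\section{Irreducible representations}\label{irr}

A \emph{weight} is an irreducible representation of $\Gamma_0$. We write $\cInd$ for $\cInd_{\Gamma_0}^G$.

Write $\chi(h)=\lambda^r(\lambda\mu)^a$ with $1\le r\le q-1$, and let $r=\sum_{j=0}^{f-1}r_jp^j$ be the expansion in base $p$. We identify $\Ind_I^K\chi^s$ with the space of functions $\phi(x,y)$ on $\Fq^2\setminus\{0\}$ which are homogeneous of degree $r$, with the action $(g\phi)(w)=\det(g)^a\phi(wg)$. The monomials $x^{r-i}y^i$, with $i=\sum i_jp^j$ and $0\le i_j\le r_j$, span a weight $\sigma_\chi$. Its $U_0$-invariants are spanned by $v_\chi:=x^r$, on which $I$ acts by $\chi$. If $\phi_0$ is the function supported on the line $x=0$ with $\phi_0(0,1)=1$, then
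\begin{equation}\label{CL}
\sum_{u\in U_0/U_1}us\phi_0=\pm v_\chi.
\end{equation}

We use the following results of Barthel and Livn\'e \cite{bl}. For a weight $\sigma$ one has $\End_G(\cInd\sigma)=k[T]$, and $\cInd\sigma$ is free over $k[T]$. Hence $T$ acts on $\Hom_K(\sigma,V)=\Hom_G(\cInd\sigma,V)$. If $\sigma=\sigma_\chi$ then
\begin{equation}\label{T}
(T\psi)(v_\chi)=\sum_{u\in U_0/U_1}ut\,\psi(v_\chi).
\end{equation}
An irreducible admissible representation is a quotient of some $\cInd\sigma/(T-\lambda)$, and it is supersingular if and only if $\lambda=0$. For $\lambda\neq0$ the representation $\cInd\sigma/(T-\lambda)$ has the same constituents as a principal series. A principal series is either irreducible or a non-split extension of a twist of the Steinberg representation by a character.

It follows that an admissible representation $Y$ has only supersingular irreducible subrepresentations if and only if $T$ is nilpotent on $\Hom_K(\sigma,Y)$ for all $\sigma$. We call an admissible representation \emph{ordinary} if it has no supersingular subquotient.

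A quotient $\tau$ of $\cInd\sigma$ is \emph{finitely presented} if the kernel of $\cInd\sigma\to\tau$ is finitely generated. Equivalently, $\Hom_G(\tau,\cdot)$ commutes with filtered direct limits.

\begin{thm}[{Schraen \cite{schraen}, Wu \cite[Thm.~1.1]{wu}}]\label{SW}
If $F\neq\Qp$ then, over any algebraically closed field of characteristic $p$, no irreducible quotient of $\cInd\sigma/(T)$ is finitely presented.
\end{thm}

The following variant is needed only for Theorem \ref{C}(ii).

\begin{lem}\label{sep}
Let $k$ be separably closed of characteristic $p$, let $L\supset k$ be algebraically closed, and let $\tau$ be an irreducible admissible quotient of $\cInd\sigma/(T)$ over $k$. Then $\tau\otimes_kL$ has a finite filtration whose graded pieces are all isomorphic to one supersingular representation $\pi$. If $F\ne\Qp$ then $\tau$ is not finitely presented.
\end{lem}
\begin{proof}
The division algebra $\Delta:=\End_G(\tau)$ acts on $\tau^{I_1}$, so it is finite dimensional over $k$. Its centre is separably closed and so has trivial Brauer group. Thus $\Delta$ is a purely inseparable field extension of $k$, and $\Delta\otimes_kL$ is an artinian local ring with residue field $L$. This gives the filtration, with $\pi:=\tau\otimes_\Delta L$. The representation $\pi$ is irreducible because the commutant of $\tau$ is $\Delta$. If $\tau$ were finitely presented, then so would be $\pi$, which is a quotient of $\tau\otimes_kL$ by a subrepresentation of finite length. This contradicts Theorem \ref{SW}.
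\end{proof}

\section{Cohomology of $U_0$}

\emph{From now on $F\neq\Qp$, so that $d\ge2$.} Let $V$ be a smooth representation of the monoid generated by $M_0U_0$ and $t$. Let $S$ be the endomorphism of $H^i(U_0,V)$ obtained by composing the map to $H^i(U_1,V)$ induced by $t$ with corestriction. It commutes with $M_0$, and $Sv=\sum_{u\in U_0/U_1}utv$ for $v\in V^{U_0}$. Set
$$\RR^i(V):=H^i(U_0,V)[S^{-1}].$$
This is a $\delta$-functor. It commutes with filtered direct limits, and it vanishes for $i>d$ since $U_0\cong\mathbb Z_p^d$. If $M_0$ acts on a space $\mathcal M$, we write $\mathcal M_\chi$ for the $\chi$-eigenspace of $H$, and $\mathcal M^\chi:=(\mathcal M_\chi)^{M_1}$.

\begin{lem}\label{free}
Let $D$ be a representation of $\Gamma_0$. Then
$$\RR^i(\cInd D)\cong H^i(U_0,D)\otimes k[S^{\pm1}].$$
A $G$-map $\cInd D\to V$ is injective if it is injective on $\RR^0$.
\end{lem}
\begin{proof}
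Since $G=PK$, we have $\cInd D=\bigoplus_{n\in\mathbb Z}\bigoplus_{u\in U/U_n}ut^nD$. Put $J:=\bigoplus_{n\ge0}\bigoplus_{u\in U_0/U_n}ut^nD$. Every vector is carried into $J$ by a power of $t$, so $\RR^i(J)=\RR^i(\cInd D)$. By Shapiro's lemma, $S^n$ maps $H^i(U_0,D)$ isomorphically onto the cohomology of the $n$-th summand of $J$. This proves the first assertion.

The sum of the spaces $utJ$, for $u\in U_0/U_1$, is direct. Hence $S$ is injective on $J^{U_0}$. A non-zero $G$-subrepresentation of $\cInd D$ meets $J$, and therefore $J^{U_0}$, non-trivially. So it has non-zero $\RR^0$. Apply this to the kernel of the given map.
\end{proof}

\begin{lem}\label{R0}
For a representation $V$ of $G$, evaluation at $v_\chi$ induces an isomorphism $\Hom_K(\sigma_\chi,V)[T^{-1}]\cong\RR^0(V)^\chi$, under which $T$ corresponds to $S$. If $\RR^0(V)_\chi$ is not a torsion $k[S]$-module, then $V$ contains $\cInd\sigma_\chi$.
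\end{lem}
\begin{proof}
By \eqref{T}, evaluation is an injection of $\Hom_K(\sigma_\chi,V)$ into $(V^{U_0})^\chi$ which takes $T$ to $S$. A vector $v\in(V^{U_0})^\chi$ is fixed by some $U_n^-$. If $n\ge2$ then $tv$ is fixed by the group $U_1M_1U_{n-1}^-$, and so $Sv$ is fixed by $U_0M_1U^-_{n-1}$. Hence, after applying a power of $S$, we may assume that $v$ is fixed by $I_1$. Then $\phi_0\mapsto\Pi v$ defines a $K$-map $\Ind_I^K\chi^s\to V$, which by \eqref{CL} sends $\pm v_\chi$ to $Sv$. This gives the isomorphism.

Take a non-torsion element of $\RR^0(V)_\chi$, and let $\mathcal M$ be the $k[S][M_1]$-module it generates. As $M_1$ acts on $\mathcal M$ through a finite $p$-group, it fixes a non-zero vector of $\mathcal M\otimes_{k[S]}k(S)$. Clearing denominators gives a non-torsion element of $\RR^0(V)^\chi$, and hence one of $\Hom_K(\sigma_\chi,V)$. The corresponding map $\cInd\sigma_\chi\to V$ is injective by Lemma \ref{free}.
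\end{proof}

\begin{lem}\label{trivialU}
Let $\Theta$ be a representation of $P$ on which $U$ acts trivially. Then $\RR^i(\Theta)=0$ for $i<d$, and $S$ is bijective on $H^d(U_0,\Theta)=H^d(U_0,k)\otimes\Theta$.
\end{lem}
\begin{proof}
It suffices to treat $\Theta=k$. The ring $H^*(U_0,k)$ is the exterior algebra on the $d$-dimensional space $\Hom(U_0,k)$. Since $U_e=U_0^p$, restriction to $U_e$ is zero in positive degrees. Let $i<d$, $\kappa\in H^i(U_e,k)$ and $\kappa'\in H^{d-i}(U_0,k)$. Then $\mathrm{cor}(\kappa)\cup\kappa'=\mathrm{cor}(\kappa\cup\mathrm{res}\,\kappa')=0$. Thus $\mathrm{cor}(\kappa)=0$, and $S^e=0$ in degree $i$. In degree $d$ corestriction is bijective by Poincar\'e duality.
\end{proof}

\begin{cor}\label{R1ord}
If $V$ is ordinary then $\RR^1(V)=0$.
\end{cor}
\begin{proof}
By Zorn's lemma and compatibility with direct limits, we may assume that $V$ is irreducible. Then $V|_P$ has a filtration whose graded pieces are characters, or are isomorphic to $C_c^\infty(U,k)$ as $U$-representations. The latter has no higher $U_0$-cohomology. For characters we use Lemma \ref{trivialU} and $d\ge2$.
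\end{proof}

\begin{lem}\label{link}
Let $\tau$ be supersingular and $\lambda\in k^\times$. Then $\RR^1(\tau)^\chi$ is finite dimensional, and
$$\dim\Ext^1_{G,\zeta}(\cInd\sigma_\chi/(T-\lambda),\tau)\ge\dim\Ker(S-\lambda\mid\RR^1(\tau)^\chi).$$
\end{lem}
\begin{proof}
Embed $\tau$ in an injective representation $J$ of $G$. Then $J$ is acyclic for every closed subgroup of $I_1/Z_1$. Lemma \ref{R0} gives $\RR^0(\tau)=0$, so we have an exact sequence
$$0\to\RR^0(J)\to\RR^0(J/\tau)\to\RR^1(\tau)\to0.$$
By inflation $H^1(M_1/Z_1,J^{U_0})=0$. Hence $H^1(M_1/Z_1,\RR^0(J))=0$, and the sequence stays exact after applying $(\cdot)^\chi$. The cokernel of $\Hom_K(\sigma_\chi,J)\to\Hom_K(\sigma_\chi,J/\tau)$ is
$$\mathcal E:=\Ext^1_{G,\zeta}(\cInd\sigma_\chi,\tau)=\Ext^1_{\Gamma_0,\zeta}(\sigma_\chi,\tau),$$
which is finite dimensional because $\tau$ is admissible. Lemma \ref{R0} now gives $\RR^1(\tau)^\chi\cong\mathcal E[T^{-1}]$. Finally, the $\Ext$ group in the statement surjects onto the kernel of $T-\lambda$ on $\mathcal E$.
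\end{proof}

\section{Subquotients of compact inductions}

Let $\chi$, $r$, $a$ be as in \S\ref{irr}. Define characters $\xi,\delta:F^\times\to k[X^{\pm1}]^\times$ by $\xi(\varpi)=X^2$, $\delta(\varpi)=X^{-1}$, and $\xi(c)=\bar c^{\,r}$, $\delta(c)=\bar c^{\,a}$ for $c\in\OO^\times$. Let $\VV_\chi$ be the space of locally constant functions $\phi:F^2\setminus\{0\}\to k[X^{\pm1}]$ with $\phi(cw)=\xi(c)\phi(w)$. We let $G$ act by $(g\phi)(w)=\delta(\det g)\phi(wg)$.

Such a function is determined by its restriction to $\OO^2\setminus\varpi\OO^2$, so we may view $\Ind_I^K\chi^s$ as a subspace of $\VV_\chi$. The quotients $\VV_\chi/(X-\lambda)$, for varying $\chi$ and $\lambda\in k^\times$, are exactly the principal series with central character $\zeta$. Evaluation at $(0,1)$ gives an exact sequence of $P$-representations
\begin{equation}\label{bruhat}
0\to C_c^\infty(F,k[X^{\pm1}])\to\VV_\chi\to k[X^{\pm1}]\to0,
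\end{equation}
where we write $\phi(y):=\phi(1,y)$. In this coordinate $U$ acts by translations, $v_\chi$ is the characteristic function $1_\OO$, and
\begin{equation}\label{formulas}
(t\phi)(y)=X\phi(y/\varpi),\qquad(h\phi)(y)=\chi(h)\phi([\alpha(h)]^{-1}y)\quad(h\in H).
\end{equation}
On the quotient in \eqref{bruhat}, $U$ acts trivially and $t$ acts by $X^{-1}$. Part (ii) of the next lemma goes back to \cite{bl}.

\begin{lem}\label{univ}
\begin{itemize}
\item[(i)] The module $\RR^0(\VV_\chi)$ is free over $k[S^{\pm1}]$ with basis $v_\chi$. Moreover, $\RR^i(\VV_\chi)=0$ for $0<i<d$, and $\RR^d(\VV_\chi)\cong\RR^d(k[X^{\pm1}])$.
\item[(ii)] The map $\cInd\sigma_\chi\to\VV_\chi$ is injective and identifies $\VV_\chi$ with $(\cInd\sigma_\chi)[T^{-1}]$, with $T=X$. In particular, $\VV_\chi/(X-\lambda)\cong\cInd\sigma_\chi/(T-\lambda)$ for $\lambda\ne0$.
\end{itemize}
\end{lem}
\begin{proof}
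The first term of \eqref{bruhat} has no higher $U_0$-cohomology, and $S1_{b+\OO}=X1_{\varpi b+\OO}$. Together with Lemma \ref{trivialU} this gives (i).

Injectivity in (ii) follows from (i) and Lemma \ref{free}. We have $T=X$ because $Sv_\chi=Xv_\chi$. The vectors $X^nv_\chi$, for $n\in\mathbb Z$, generate the first term of \eqref{bruhat} under $P$. This term and its translate by $s$ span $\VV_\chi$.
\end{proof}

\begin{lem}\label{iwahori}
There is an injection $\cInd_\Gamma^G\chi\hookrightarrow\cInd\sigma_\chi\oplus\cInd\sigma_{\chi^s}$.
\end{lem}
\begin{proof}
Let $w$ be the canonical generator of $\cInd_\Gamma^G\chi=\cInd(\Ind_I^K\chi)$. Since $t\Pi=\varpi s$, the $U_0$-invariants of $\Ind_I^K\chi$ have the basis $w$ and $\sum_uusw=S\Pi w$. By Lemma \ref{free}, the vectors $w$ and $\Pi w$ form a basis of $\RR^0(\cInd_\Gamma^G\chi)$.

Map $w$ to $(v_\chi,\Pi v_{\chi^s})\in\VV_\chi\oplus\VV_{\chi^s}$. Then $\Pi w$ maps to $(\Pi v_\chi,v_{\chi^s})$. The vector $S\Pi v_\chi=\sum_uusv_\chi$ lies in $\sigma_\chi^{U_0}=kv_\chi$, and likewise for $\chi^s$. So the matrix of our map on $\RR^0$ has diagonal entries $1$ and off-diagonal entries in $kS^{-1}$. Its determinant is non-zero, and the map is injective by Lemma \ref{free}. The image is finitely generated, so we conclude by Lemma \ref{univ}(ii).
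\end{proof}

\begin{prop}\label{shift}
There is a quotient $Q$ of $\VV_\chi$ which contains $\cInd\sigma_{\chi\alpha^{-1}}$ and satisfies $\RR^d(Q)=0$.
\end{prop}
\begin{proof}
We first find a $K$-stable subspace $D\subset\Ind_I^K\chi^s$ containing $v_\chi$, and a function $\omega\in C^\infty(\OO,k)$, with the following properties:
\begin{itemize}
\item[(a)] the map $D\to C^\infty(\OO,k)$, $\phi\mapsto\phi(1,y)$, is injective;
\item[(b)] if $D'$ is its image, then $\omega\notin D'$ and $(u-1)\omega\in D'$ for all $u\in U_0$;
\item[(c)] $\omega([\lambda]y)=\lambda\omega(y)$ for $\lambda\in\Fq^\times$.
\end{itemize}
For $y\in\OO$ write $y\equiv[y_0]+\varpi[y_1]\pmod{\varpi^2}$. Note that $\sigma_\chi$ satisfies (a), since the functions $y_0^i$ with $0\le i\le q-1$ are linearly independent.

If $e\ge2$, take $D=\sigma_\chi$ and $\omega(y)=y_1$. If $e=1$ and $r_0=0$, take $D=\sigma_\chi$ and $\omega(y)=y_0$. In both cases $\omega$ is additive, so $(u-1)\omega$ is constant and (b) holds.

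Suppose that $e=1$ and $r_0>0$. Then $f\ge2$. Put $n_0:=r_0-1$, $n_{f-1}:=r_{f-1}+p$, and $n_j:=r_j$ otherwise. Then $n:=\sum n_jp^j=r+q-1$. Let $D$ be spanned by the functions $x^{n-i}y^i$ with $i=\sum i_jp^j$ and $0\le i_j\le n_j$. This space is $K$-stable and contains $x^n=v_\chi$.

The sum $\sum_{y\in\Fq}y^i$ vanishes unless $i$ is a positive multiple of $q-1$. We have $i\neq q-1$, because $i\equiv i_0\pmod p$ and $i_0\le p-2$. As $n\le2(q-1)$, the sum can be non-zero only for $i=n$. Hence every $\phi\in D$ with $\phi(0,1)=0$ satisfies $\sum_y\phi(1,y)=0$. So no non-zero element of $D$ is supported on the line $y=0$. Applying $s$, the same holds for the line $x=0$, which is (a).

Take $\omega(y)=y_1$. By the addition law of Witt vectors, $\omega(y+b)-\omega(y)$ is a polynomial of degree at most $p-1$ in $y_0^{1/p}=y_0^{p^{f-1}}$. Since $n_{f-1}\ge p$, this gives (b). Property (c) is clear in all three cases.

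By (a) we have $D^{U_0}=kv_\chi$, so $\cInd D\to\VV_\chi$ is injective by Lemmas \ref{free} and \ref{univ}. Let $Q$ be the cokernel. Since $\RR^1(\VV_\chi)=0$, we get a surjection
$$\RR^0(Q)\twoheadrightarrow\RR^1(\cInd D)\cong H^1(U_0,D)\otimes k[S^{\pm1}].$$
By (b), (c) and \eqref{formulas}, the function $\omega$ defines a non-zero element of $H^1(U_0,D)\cong(C^\infty(\OO,k)/D')^{U_0}$ on which $H$ acts by $\chi\alpha^{-1}$. So Lemma \ref{R0} shows that $Q$ contains $\cInd\sigma_{\chi\alpha^{-1}}$.

The image of $\cInd D$ in the last term of \eqref{bruhat} contains $(sv_\chi)(0,1)=\pm1$ and is stable under $t^{\pm1}$. So it is all of $k[X^{\pm1}]$. As $\RR^d$ is right exact, Lemma \ref{univ}(i) gives $\RR^d(Q)=0$.
\end{proof}

\begin{cor}\label{connected}
Let $\nu$ be an irreducible representation of $\Gamma_i$, where $i\in\{0,1\}$. For every $\chi$, the representation $\cInd\sigma_\chi$ embeds in a quotient of $\cInd_{\Gamma_i}^G\nu$.
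\end{cor}
\begin{proof}
Let $v\in\nu^{I_1}$ be an $H$-eigenvector. Since $P\cap\Gamma_i=ZM_0U_0$, the vectors $S^nv=\sum_{u\in U_0/U_n}ut^nv$ have non-empty, pairwise disjoint supports. By Lemma \ref{R0}, $\cInd_{\Gamma_i}^G\nu$ contains $\cInd\sigma_{\chi'}$ for some $\chi'$. By Proposition \ref{shift} and Lemma \ref{univ}(ii), the finitely generated representation $\cInd\sigma_{\chi'\alpha^{-1}}$ is a subquotient of $\cInd\sigma_{\chi'}$. Repeating this, we reach $\chi$.
\end{proof}

\begin{cor}\label{kill}
The representation $\cInd_\Gamma^G\chi$ embeds in a representation $Q$ which is generated by $Q^{I_1}$ and satisfies $\RR^2(Q)=0$.
\end{cor}
\begin{proof}
We apply Lemma \ref{iwahori}. If $d>2$, take $Q=\VV_\chi\oplus\VV_{\chi^s}$. If $d=2$, take the sum of the quotients of $\VV_{\chi\alpha}$ and $\VV_{\chi^s\alpha}$ given by Proposition \ref{shift}.
\end{proof}

\section{Changing the action}

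\begin{defi}
A \emph{patch} of a $G$-representation $V$ is a $\Gamma_1$-stable subspace $C$. We put $C^+:=\langle\Gamma_0\cdot C\rangle$. A \emph{local embedding on $C$} into a $G$-representation $V'$ is an injective $\Gamma_0$-map $\iota:C^+\to V'$ whose restriction to $C$ is $\Gamma_1$-equivariant. A second action on the space $V$ \emph{agrees with the first on $C$} if the identity map is a local embedding on $C$.
\end{defi}

Let $R\in k[G]$ and $v\in V$. Write the group elements occurring in $R$ as words in $\Gamma_0\cup\Gamma_1$, and apply them to $v$ letter by letter. If $C$ contains the finitely many vectors met on the way, then $\iota(Rv)=R\iota(v)$ for every local embedding $\iota$ on $C$. We then say that $C$ \emph{records} the value of $Rv$. Finitely many identities of this kind are always recorded by a finite dimensional patch. An identity in a quotient of $V$ is recorded by recording a lift of it.

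The next lemma is a form of the construction in \cite{coeff} and \cite[\S9]{bp}.

\begin{lem}\label{embed}
Let $A\subset V$ be an admissible subrepresentation, and let $C\supset A$ be a patch with $\dim C/A<\infty$. Then there is a local embedding on $C$ into a locally injective representation.
\end{lem}
\begin{proof}
The representations $C^+$ of $\Gamma_0$ and $C$ of $\Gamma_1$ are admissible. So for large $n$ they embed in
$$\Omega_0:=(\Ind_Z^{\Gamma_0}\zeta)^{2n}\quad\text{and}\quad\Omega_1:=(\Ind_Z^{\Gamma_1}\zeta)^{(q+1)n}$$
respectively. These are injective, and both restrict to $(\Ind_Z^\Gamma\zeta)^{2(q+1)n}$ on $\Gamma$. Each $\Omega_i|_\Gamma$ is the direct sum of an injective envelope of $C$ and an injective complement. The two complements have isomorphic socles, so they are isomorphic. Hence there is a $\Gamma$-isomorphism $\Omega_1\cong\Omega_0$ compatible with the embeddings of $C$. It makes $\Omega_0$ a representation of $G$ with the required properties.
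\end{proof}

\subsection{One step}\label{onestep}

In this subsection $k$ may be any countable separably closed field of characteristic $p$. A \emph{datum} consists of a locally injective representation $\Omega$, a subrepresentation $N$, and finitely many vectors $z_1,z_2,\ldots\in\Omega^{I_1}$ with $z_1\notin N$. Putting $Y:=\Omega/N$, we require:
\begin{itemize}
\item[(D1)] $T$ is nilpotent on $\Hom_K(\sigma,Y)$ for every weight $\sigma$;
\item[(D2)] for every $j$ and every irreducible representation $\nu$ of $\Gamma_0$ or $\Gamma_1$, there is an equivariant map $\psi_{\nu,j}:\nu\to\Omega$ with $z_j\in\langle G\cdot\psi_{\nu,j}(\nu)\rangle$.
\end{itemize}
A bar denotes the image in $Y$. There are finitely many $\nu$ up to isomorphism. Fix non-zero vectors $w_\nu\in\nu$, and elements $R_{\nu,j}\in k[G]$ with
\begin{equation}\label{gen}
R_{\nu,j}\,\psi_{\nu,j}(w_\nu)=z_j.
\end{equation}
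Fix a patch $C_0\supset N$ with $\dim C_0/N<\infty$. We take it large enough to contain the preimage of $Y^{K_1}$, and to record both \eqref{gen} and the action of $T$ on the spaces $\Hom_K(\sigma,Y)$. It then contains $\Omega^{I_1}$ and the images of all the $\psi_{\nu,j}$.

A \emph{stage} is a locally injective action of $G$ on the space $\Omega$, together with a patch $C\supset C_0$ for this action such that $\dim C/N<\infty$. The action must be the original one on the group $\Gamma$, and must agree with the original one on $C_0$. So at every stage $N$ is the same representation, and (D1) and \eqref{gen} hold. A stage with patch $C'$ \emph{refines} a stage with patch $C$ if $C'\supset C$ and the two actions agree on $C$.

\begin{prop}\label{step}
Suppose given a stage, a non-zero $y\in Y$ and an index $j$. There is an $R\in k[G]$ such that, for every $c\in k$, some refinement of the stage records the identity $Ry=c\bar z_j$.
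\end{prop}
\begin{proof}
Let $C$ be the patch of the stage. Choose an irreducible $\tau\subset\langle G\cdot y\rangle$ and a non-zero vector $v=R'y\in\tau$. Enlarge $C$ to record this identity. By (D1) and Lemma \ref{sep}, $\tau$ is not finitely presented.

Put $D_{-1}:=kv$ and $D_n:=\langle\Gamma_n\cdot D_{n-1}\rangle$ for $n\ge0$. These spaces are finite dimensional, and their union is $\tau$. For $n\ge1$ we have a natural surjection of $\Gamma_{n+1}$-representations
$$\beta_n:k[\Gamma_{n+1}]\otimes_{k[\Gamma]}(D_n/D_{n-1})\to D_{n+1}/D_{n-1}.$$

We claim that $\Ker\beta_n\ne0$ for infinitely many $n$. For a $G$-representation $V$, let $\mathcal F_n(V)$ be the space of $\Gamma_n$-maps $D_n\to V$ which are $\Gamma_{n-1}$-equivariant on $D_{n-1}$. Each $\mathcal F_n$ commutes with filtered direct limits, and $\Hom_G(\tau,V)=\varprojlim\mathcal F_n(V)$. If $\beta_n$ is injective, then the kernel of $k[\Gamma_{n+1}]\otimes_{k[\Gamma]}D_n\to D_{n+1}$ is contained in $k[\Gamma_{n+1}]\otimes_{k[\Gamma]}D_{n-1}$. In that case $\mathcal F_{n+1}(V)\to\mathcal F_n(V)$ is bijective. If this held for all large $n$, then $\tau$ would be finitely presented. This proves the claim.

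Choose $n$ such that $\Ker\beta_n\neq0$ and $\tau\cap(C^+/N)\subset D_{n-1}$. Let $\nu\subset\Ker\beta_n$ be irreducible. Represent $w_\nu$ by $\sum_{l\ge1}g_l\otimes x_l$, with $g_l\in\Gamma_{n+1}$ and $x_l\in D_n$. Then $x_0:=\sum_{l\geq1}g_lx_l$ lies in $D_{n-1}$. For $l\ge0$ write $x_l=R_lv$, where $R_l$ is a linear combination of products $\gamma_n\cdots\gamma_0$ with $\gamma_m\in\Gamma_m$. Set
$$R'':=\sum_{l\ge1}g_lR_l-R_0,\qquad R:=R_{\nu,j}R''R'.$$

Let $c\in k$. Since $\Omega$ is $\Gamma_{n+1}$-injective, $c\psi_{\nu,j}$ extends to the source of $\beta_n$. By Frobenius reciprocity we obtain a $\Gamma$-map $\varphi:D_n/D_{n-1}\to\Omega$ with
$$\sum_{l\ge1}g_l\varphi(x_l)=c\psi_{\nu,j}(w_\nu).$$
By the choice of $n$, the space $D_n/D_{n-1}$ embeds in $Y/(C^+/N+D_{n-1})$. As $\Omega$ is $\Gamma$-injective, we may extend $\varphi$ to this quotient. We regard the extension as a $\Gamma$-endomorphism of $\Omega$, and put $\theta:=1+\varphi$.

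The map $\theta$ is the identity on $C^+\supset\Omega^{I_1}$, so it is injective. It preserves the invariants of each open normal subgroup of $I$, which are finite dimensional, so it is bijective. It induces an automorphism of $Y$ which fixes $D_{n-1}$ pointwise.

Define a new action $*$ on $\Omega$ by
$$g*w:=gw\quad(g\in\Gamma_n),\qquad g*w:=\theta^{-1}g\theta w\quad(g\in\Gamma_{n+1}).$$
The two formulae coincide on $\Gamma$, so they define a locally injective action of $G$. It agrees with the old action on $C$, and hence $R'*y=v$. The two actions of $\Gamma_{n+1}$ coincide on $D_{n-1}$, and hence $R_l*v=x_l$ for all $l\ge0$. In $Y$ we therefore have
$$R''*v=\theta^{-1}\Bigl(\sum_{l\ge1}g_l\bigl(x_l+\overline{\varphi(x_l)}\bigr)\Bigr)-x_0=\theta^{-1}\bigl(x_0+c\,\overline{\psi_{\nu,j}(w_\nu)}\bigr)-x_0=c\,\overline{\psi_{\nu,j}(w_\nu)}.$$
By \eqref{gen} we get $R*y=c\bar z_j$. It remains to enlarge $C$ so as to record this.
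\end{proof}

Call a sequence of successive refinements \emph{complete} if its patches exhaust $\Omega$ and, for every non-zero $y\in Y$ and every $j$, one of its stages records an identity $Ry=\bar z_j$. Since $\Omega$ is countable, Proposition \ref{step} allows us to construct complete sequences. We are free to insert a further refinement after each step of the construction.

Along a complete sequence, $gw$ is eventually constant for each $w\in\Omega$ and $g\in\Gamma_0\cup\Gamma_1$. So the sequence has a limit action, which agrees with each stage on its patch. The limit is smooth and admissible, since the action of $\Gamma$ never changes. For the limit action every non-zero subrepresentation of $Y$ contains all the $\bar z_j$. Together with (D1) this proves the following.

\begin{cor}\label{limit}
For the limit action of a complete sequence, $\tau:=\langle G\cdot\bar z_1\rangle$ is an irreducible admissible quotient of some $\cInd\sigma/(T)$, and it contains every $\bar z_j$.
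\end{cor}

\subsection{Prescribing finite data}

We return to $k=\Fbar$.

\begin{thm}\label{machine}
Let $V$ be a representation of $G$ and $A\subset V$ an admissible subrepresentation. Let $W$ be a finite dimensional subspace of $\langle G\cdot V^{I_1}\rangle$, and let $C\supset A+W$ be a patch with $\dim C/A<\infty$. Then there are admissible representations $A\subset N\subset E\subset\Omega$ and a local embedding $\iota:C^+\to\Omega$ on $C$, equal to the identity on $A$, such that
\begin{itemize}
\item[(i)] $N/A$ is ordinary;
\item[(ii)] $\tau:=E/N$ is supersingular;
\item[(iii)] $\iota(W)\subset E$.
\end{itemize}
Moreover, $2^{\aleph_0}$ pairwise non-isomorphic $\tau$ arise in this way.
\end{thm}
\begin{proof}
We may enlarge $V$ and $C$. In particular, given a map $V_1\to V$ and an injection $V_1\hookrightarrow V_2$, we may replace $V$ by the pushout.

First add to $V$ a direct summand $\cInd\sigma_{\chi_1}/(T)$, for some $\chi_1$, and let $z_1$ be the image of $v_{\chi_1}$ in it. Next, $W$ lies in the sum of the images of finitely many maps $\cInd_\Gamma^G\chi\to V$. We push out along the injections of Lemma \ref{iwahori}. Then $W$ lies in the subrepresentation generated by finitely many vectors $z_2,z_3,\ldots$, where $z_j$ is the image of $v_{\chi_j}$ under a map $\cInd\sigma_{\chi_j}\to V$. Finally, we push out along the injections of Corollary \ref{connected}, once for each pair $(\nu,j)$. Then (D2) holds in $V$.

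Enlarge $C$ to record the identities expressing these facts, including the relation given by $T$ on $z_1$. Let $\iota:C^+\to\Omega$ be given by Lemma \ref{embed}, and write $z_j$ for $\iota(z_j)$. Let $N\supset A$ be the largest subrepresentation of $\Omega$ such that $N/A$ is ordinary. All irreducible subrepresentations of $\Omega/N$ are supersingular, which is (D1). The image of $z_1$ in $\Omega/A$ generates a non-zero quotient of $\cInd\sigma_{\chi_1}/(T)$, and this has a supersingular quotient. Hence $z_1\notin N$, and we have a datum.

Choose $C_0\supset\iota(C)$, and equip $\Omega$ with the limit action of a complete sequence. Then $\iota$ is still a local embedding on $C$. Let $E$ be the preimage in $\Omega$ of the representation $\tau$ of Corollary \ref{limit}. It contains all the $z_j$, and hence $\iota(W)$. This proves (i)--(iii).

For the last assertion, insert after each step an application of Proposition \ref{step} with $y=\bar z_1$, $j=1$ and $c\in\{0,1\}$. Make all the other choices depend only on the preceding ones. Each sequence of values of $c$ then gives a pair $(\tau,\bar z_1)$. Consider two sequences and the first place where they differ. The same $R$ satisfies $R\bar z_1=0$ for one of them and $R\bar z_1=\bar z_1$ for the other. So the $2^{\aleph_0}$ pairs are pairwise non-isomorphic. Each $\tau$ is a countable set, so it occurs in only countably many of them.
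\end{proof}

\section{Main result}\label{mainsec}

We first construct the finite data which will produce extensions with principal series.

\begin{lem}\label{seed}
Given $\chi$ and $\lambda\in k^\times$, there are a representation $V$, an admissible subrepresentation $A$, a locally constant function $b:U_0\to\langle G\cdot V^{I_1}\rangle$ and a linear form $\eta$ on $\RR^2(A)$ such that
\begin{itemize}
\item[(i)] $\eta\circ S=\lambda\eta$, and $\eta\circ h=\chi(h)\eta$ for all $h\in H$;
\item[(ii)] the coboundary $\partial b$ takes values in $A$, and $\eta$ does not vanish on its class.
\end{itemize}
\end{lem}
\begin{proof}
We have $M/Z\cong M_1/Z_1\times H/(H\cap Z)\times t^{\mathbb Z}$. Let $\Theta$ be the twist of $C^\infty(M_1/Z_1,k)$ by a character of $M$ extending $\zeta$. By Lemma \ref{trivialU} we may choose this character so that $H$ acts on $H^d(U_0,\Theta)$ by $\chi$ and $S$ acts by $\lambda$. The representation $B:=\Ind_P^G\Theta$ is admissible. Define $\varepsilon:B\to k$ by $\varepsilon(\phi):=\phi(1)(1)$. This form is $U_0$-invariant and is an eigenvector for $H$.

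The functions supported on $PI_1$ form a direct summand of $B|_{I_1}$. It is isomorphic to $C^\infty(Z_1U_0\backslash I_1,k)$, in such a way that $\varepsilon$ becomes evaluation at $1$. By Shapiro's lemma the composite
$$H^{d-2}(I_1/Z_1,B)\to H^{d-2}(U_0,B)\xrightarrow{\varepsilon_*}H^{d-2}(U_0,k)$$
is surjective.

By Lemma \ref{embed} there is an exact sequence of admissible representations
$$0\to B\to\Omega_1\to\cdots\to\Omega_{d-2}\to A\to0$$
with all $\Omega_i$ locally injective. If $d=2$ this means that $A=B$. Let $\Delta:H^i(\cdot,A)\to H^{i+d-2}(\cdot,B)$ be the iterated connecting map. It sends $A^{I_1}$ onto $H^{d-2}(I_1/Z_1,B)$. Define
$$\eta:=\varepsilon_*\Delta:H^2(U_0,A)\to H^d(U_0,k)\cong k.$$
It factors through a map to $H^d(U_0,\Theta)$ which commutes with $H$ and $S$. So $\eta$ extends to $\RR^2(A)$ and satisfies (i).

Choose $H$-eigenvectors $\kappa\in H^2(U_0,k)$ and $\kappa'\in H^{d-2}(U_0,k)$ with $\kappa'\cup\kappa\neq0$. By the two surjectivity statements, there is an $H$-eigenvector $x\in A^{I_1}$ with $\varepsilon_*\Delta(x)=\kappa'$. Then
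$$\eta(x\cup\kappa)=\pm\kappa'\cup\kappa\ne0.$$

Let $\chi'$ be the character of $x$, and map the canonical generator $w$ of $\cInd_\Gamma^G\chi'$ to $x$. Let $\cInd_\Gamma^G\chi'\hookrightarrow Q$ be given by Corollary \ref{kill}, and let $V$ be the pushout of $A$ and $Q$ along these two maps. Since $\RR^2(Q)=0$, for some $n$ the class $S^n(w\cup\kappa)$ dies in $H^2(U_0,Q)$. So a cocycle representing it is the coboundary of a function $U_0\to Q$. Let $b$ be the composite of this function with $Q\to V$. The class of $\partial b$ in $H^2(U_0,A)$ is $S^n(x\cup\kappa)$, which gives (ii).
\end{proof}

\begin{thm}\label{main}
Let $\mathcal P$ be a finite set of principal series. Let $\mathcal S$ be a finite set of supersingular representations $\pi$ such that $\Ext^1_G(\rho',\pi)=0$ for all irreducible admissible non-supersingular $\rho'$. Assume that all members of $\mathcal P$ and $\mathcal S$ have central character $\zeta$, and let $m\ge1$. Then there are $2^{\aleph_0}$ pairwise non-isomorphic supersingular $\tau$ such that
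$$\dim\Ext^1_{G,\zeta}(\rho,\tau)\ge m\quad\text{and}\quad\dim\Ext^1_{G,\zeta}(\tau,\pi)\ge m$$
for all $\rho\in\mathcal P$ and all $\pi\in\mathcal S$.
\end{thm}
\begin{proof}
Write each $\rho\in\mathcal P$ as $\cInd\sigma_\chi/(T-\lambda)$, and let $(V_\rho,A_\rho,b_\rho,\eta_\rho)$ be given by Lemma \ref{seed}. Choose an open subgroup $M'\subset M_1$ which fixes all the cochains $b_\rho$. Let $l$ be its index.

For $\pi\in\mathcal S$ choose a weight $\sigma$, an embedding $\psi:\sigma\hookrightarrow\pi$, and an integer $n$ such that $T^n$ kills $\Hom_K(\sigma,\pi)$. Let $V_\pi$ be the pushout of $\cInd\sigma\to\pi$ along the injection $T^n:\cInd\sigma\to\cInd\sigma$. Then $V_\pi$ contains $\pi$, and there is a $\tilde\psi\in\Hom_K(\sigma,V_\pi)$ with $T^n\tilde\psi=\psi$.

We apply Theorem \ref{machine} to
$$V:=\bigoplus_{\rho}V_\rho^{\oplus ml}\oplus\bigoplus_\pi V_\pi^{\oplus m},\qquad A:=\bigoplus_\rho A_\rho^{\oplus ml}\oplus\bigoplus_\pi\pi^{\oplus m}.$$
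Let $W$ be spanned by the values of all the copies of the maps $b_\rho$ and $\tilde\psi$. Let $C$ record the identities $T^n\tilde\psi=\psi$. We obtain exact sequences
\begin{equation}\label{NE}
0\to N\to E\to\tau\to0,
\end{equation}
and we show that each of the resulting $\tau$ has the required properties.

Let $\pi\in\mathcal S$. We claim that every map $A\to\pi$ extends to $N$. Take a maximal extension, defined on $N'\subset N$. If $N'\neq N$, choose an irreducible $\rho'\subset N/N'$. The obstruction to extending the map to the preimage of $\rho'$ lies in $\Ext^1_G(\rho',\pi)$. This group is zero because $N/A$ is ordinary, which proves the claim.

On the other hand, let $\gamma:E\to\pi$ be a $G$-map. For each copy of $V_\pi$, the map $\iota\tilde\psi$ takes values in $E$, and $\gamma\psi=T^n(\gamma\iota\tilde\psi)=0$. So $\gamma$ vanishes on $\pi^{\oplus m}\subset A$. Hence extensions to $N$ of the $m$ projections $A\to\pi$ are linearly independent in the cokernel of $\Hom_G(E,\pi)\to\Hom_G(N,\pi)$. By \eqref{NE}, this cokernel embeds in $\Ext^1_{G,\zeta}(\tau,\pi)$.

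Now let $\rho=\cInd\sigma_\chi/(T-\lambda)$ lie in $\mathcal P$. By Corollary \ref{R1ord} the map $\RR^2(A)\to\RR^2(N)$ is injective. The $ml$ copies of $\iota\circ b_\rho$ take values in $E$. Since $\iota$ is $K$-equivariant, they are fixed by $M'$, and their coboundaries are the copies of $\partial b_\rho$ in $A$. So they define classes in $\RR^1(\tau)^{M'}$. Let $\mathcal M$ be the $k[S^{\pm1}][M_0]$-module generated by these classes.

The connecting map of \eqref{NE} sends $\mathcal M$ into $\RR^2(A)$. By Lemma \ref{seed}, the $ml$ copies of $\eta_\rho$ pull back to linearly independent forms on $\mathcal M$, and these factor through $\mathcal M_\chi/(S-\lambda)$. Thus
$$\dim\mathcal M_\chi/(S-\lambda)\ge ml.$$
Every representation $\mathcal N$ of the $p$-group $M_1/M'$ satisfies $\dim\mathcal N\le l\dim\mathcal N^{M_1}$. Taking $\mathcal N=\mathcal M_\chi$ and using Lemma \ref{link}, we see that $\mathcal M_\chi$ is finite dimensional. So the kernel of $S-\lambda$ on $\mathcal M_\chi$ has dimension at least $ml$. Taking $\mathcal N$ to be this kernel gives
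$$\dim\Ker(S-\lambda\mid\RR^1(\tau)^\chi)\ge m,$$
and Lemma \ref{link} finishes the proof.
\end{proof}

Theorem \ref{C}(i) is the case $\mathcal P=\{\rho\}$ and $\mathcal S=\emptyset$.

\begin{proof}[Proof of Theorem \ref{A}]
We have to show that (ii) fails when $F\neq\Qp$. This is clear if $\Ext^1_G(\rho',\pi)\ne0$ for some irreducible admissible non-supersingular $\rho'$. Otherwise, Theorem \ref{main} with $\mathcal S=\{\pi\}$ gives uncountably many $\tau$ with $\Ext^1_G(\tau,\pi)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
An extension between representations with distinct central characters splits. So the central character is constant on a block.

Conversely, let $\mathfrak B_1$ and $\mathfrak B_2$ be blocks with central character $\zeta$. Suppose that $\mathfrak B_i$ contains a non-supersingular representation. Then it contains all the constituents of some principal series, since a reducible principal series is a non-split extension of length two. We put this principal series in $\mathcal P$. If instead $\mathfrak B_i$ consists of supersingular representations, then each of them satisfies the vanishing hypothesis of Theorem \ref{main}, and we put one of them in $\mathcal S$. Any $\tau$ given by Theorem \ref{main} lies in both blocks.
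\end{proof}

\section{Self-extensions}\label{self}

We prove Theorem \ref{C}(ii). The extensions are Kodaira--Spencer classes attached to derivations of the coefficient field.

Choose $s_1,s_2,\ldots\in L$ algebraically independent over $\Fbar$. Let $k$ be the separable closure of $\Fbar(s_1,s_2,\ldots)$ in $L$; it is countable. The derivations $\partial/\partial s_m$ extend uniquely to $k$, and each element of $k$ is killed by all but finitely many of them. A derivation of $k$ acts on $k[G]$ through the coefficients.

\begin{lem}\label{transc}
There are an irreducible admissible quotient $\tau$ of some $\cInd\sigma/(T)$ over $k$, a non-zero $z\in\tau^{I_1}$, integers $m_1<m_2<\cdots$ and elements $R_n\in k[G]$ such that, with $\partial_n:=\partial/\partial s_{m_n}$,
$$R_nz=s_{m_n}z\quad\text{for all }n,\qquad\partial_{n'}R_n=0\quad\text{for all }n'\ge n.$$
\end{lem}
\begin{proof}
The proof of Theorem \ref{machine}, applied to $V=0$, gives a datum over $\Fbar$. Extend scalars to $k$ and construct a complete sequence as in \S\ref{onestep}. After the $n$-th step, insert an application of Proposition \ref{step} with $y=\bar z_1$ and $j=1$. It provides $R_n$ before we have to choose $c$. So we may choose $m_n>m_{n-1}$ such that $\partial/\partial s_m$ kills $R_n$ for all $m\ge m_n$, and then take $c=s_{m_n}$. We conclude by Corollary \ref{limit}, with $z=\bar z_1$.
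\end{proof}

\begin{prop}\label{infinite}
For $\tau$ as in Lemma \ref{transc}, the $k$-vector space $\Ext^1_{G,\zeta}(\tau,\tau)$ is infinite dimensional.
\end{prop}
\begin{proof}
Let $\mathcal D$ be the $k$-span of the $\partial_n$; it is infinite dimensional. For $\partial\in\mathcal D$, let $E_\partial$ be the group $\tau\oplus\tau$ with the diagonal action of $G$, and with $c\in k$ acting by
$$c(v,w):=(cv,\,cw+\partial(c)v).$$
This is an extension of $\tau$ by $\tau$. It has central character $\zeta$, because $\partial$ kills $\Fbar$. The map $\mathcal D\to\Ext^1_{G,\zeta}(\tau,\tau)$, $\partial\mapsto[E_\partial]$, is $k$-linear. We show that its kernel is finite dimensional.

A splitting of $E_\partial$ has the form $v\mapsto(v,\nabla v)$, where $\nabla:\tau\to\tau$ is additive, commutes with $G$, and satisfies $\nabla(cv)=c\nabla v+\partial(c)v$. The pairs $(\partial,\nabla)$ form a $k$-vector space, and $(\partial,\nabla)\mapsto\nabla z$ is a linear map to the finite dimensional space $\tau^{I_1}$. So it is enough to show that $\nabla z=0$ implies $\partial=0$.

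Suppose that $\nabla z=0$ and $\partial=\sum c_n\partial_n\neq0$. Let $n$ be minimal with $c_n\neq0$. Then $\partial R_n=0$, and
$$c_nz=\nabla(s_{m_n}z)=\nabla(R_nz)=(\partial R_n)z+R_n\nabla z=0.$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Put $\tau_L:=\tau\otimes_kL$. As a $k[G]$-module, $\tau_L$ is a direct sum of copies of $\tau$. Hence the natural map
$$\Ext^1_{G,\zeta}(\tau,\tau)\otimes_kL\to\Ext^1_{G,\zeta}(\tau_L,\tau_L)$$
is injective, and its target is infinite dimensional over $L$ by Proposition \ref{infinite}. By Lemma \ref{sep}, $\tau_L$ has a finite filtration whose graded pieces are all isomorphic to one supersingular representation $\pi$. It follows that $\Ext^1_{G,\zeta}(\pi,\pi)$, and hence $\Ext^1_G(\pi,\pi)$, is infinite dimensional.
\end{proof}

\end{document}
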